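\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\D}{\mathfrak{d}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\N}{\mathfrak{n}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{exem}{Example}
\newtheorem{remark}{Remark}

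\title{On the rank of hyper-para-K\"ahler Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benayadi and Boucetta described hyper-para-K\"ahler Lie algebras by compatible pairs of
symplectic left symmetric products, and they solved the compatibility equations for Lie algebras
of dimension four. We obtain a structure theorem and a classification valid in every dimension
$4n$. Every hyper-para-K\"ahler Lie algebra is a modification of an algebraic one. It has a rank
$r$ which satisfies $r+\ell\le n$, where $\ell$ is the rank of a Levi factor. The algebras of rank
$0$ are the modifications of the nilpotent ones. We classify the algebras of rank $n$ by graphs
with two scalars at each vertex; for $n=1$ this is the known list of non unimodular examples. We
also show that there is exactly one non solvable hyper-para-K\"ahler Lie algebra of dimension eight.
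\end{abstract}

\section{Introduction}

A \emph{hyper-para-K\"ahler} (or \emph{hypersymplectic}) structure on a manifold consists of a
pseudo-Riemannian metric and two parallel skew-symmetric fields of endomorphisms $J,K$ with
$K^2=-J^2=\mathrm{Id}$ and $JK=-KJ$. These structures go back to Hitchin \cite{Hi}. The dimension
is a multiple of four, and the metric is neutral and Ricci-flat. A left invariant structure on a
Lie group is determined by its value at the identity, and one then speaks of a
\emph{hyper-para-K\"ahler Lie algebra}.

Benayadi and Boucetta \cite[Theorem 5.1]{BB} proved that the hyper-para-K\"ahler Lie algebras of
dimension $4n$ are given by the compatible pairs $(\bullet,\circ)$ of symplectic left symmetric
products on a symplectic vector space of dimension $2n$. Andrada \cite{A} had given a description
by matched pairs. Both papers solve the resulting quadratic equations for $n=1$, see
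\cite[Theorem 8.1]{BB}. For larger $n$, pairs of commutative products were studied by Andrada and
Dotti \cite{AD}, and were classified for $n\le2$ by Bajo and Sanmart\'in \cite{BS}. Further
constructions are in \cite{NB,BGL,CG}. To our knowledge, there has been no structure theory for
arbitrary solutions, and no extension of \cite[Theorem 8.1]{BB} to all dimensions.

This paper supplies both. Let $\G$ be a hyper-para-K\"ahler Lie algebra of dimension $4n$. We
define its \emph{rank} $r$ as the number of irreducible factors of a determinant built from the
bracket and the symplectic form, and we prove the following.
\begin{enumerate}
\item $\G$ is obtained from an algebraic hyper-para-K\"ahler Lie algebra by adding commuting
derivations to the left multiplications (Theorem \ref{thalg}).
\item $r=0$ if and only if $\G$ is unimodular, and if and only if it is obtained in this way from
a nilpotent one (Theorem \ref{thunim}).
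\item $r+\ell\le n$, where $\ell$ is the rank of a Levi factor of $\G\otimes\C$ (Theorem
\ref{thbound}). Equality is attained for every $\ell\le n/2$.
\item $r=n$ if and only if the Lie algebra of some combination of $\bullet$ and $\circ$ has
complexification $\aff(\C)^n$. For every $n$ we list all these pairs, with their multiplication
tables and their isomorphisms (Theorems \ref{thpairs} and \ref{thmax}).
\item If $n=2$ and $\G$ is not solvable, then $\G=\gl(2,\R)\ltimes\mathrm{M}_2(\R)$ and its
structure is unique (Theorem \ref{theight}).
\end{enumerate}
The first three statements refine \cite[Theorem 5.1]{BB} with no additional hypothesis. For
$n=1$, the condition in the fourth says that one of the products is not commutative, which is the
situation of \cite[Theorem 8.1]{BB}. We do not list the algebraic solutions of rank $r<n$ in
general.

Several tools are borrowed. Algebraic hulls of groups acting affinely with an open orbit were
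used by Auslander \cite{Au} and Helmstetter \cite{He}. Our determinant is of the kind studied in
\cite{He} and by Ooms \cite{O}. Modifications come from Riemannian solvmanifolds \cite{AW}, and
they appear for pseudo-K\"ahler Lie algebras in \cite{CG}. What is particular to our setting is a
projective line of pairwise complementary subalgebras. A nonzero linear form vanishes on at most
one of them, and this forces the algebraic hull to preserve the structure.

Section \ref{s2} collects the definitions. Section \ref{s3} contains the structure theory. In
Section \ref{s4} we determine the symplectic left symmetric products on $\aff(\C)^n$, and in
Section \ref{s5} the products compatible with them. Section \ref{s6} treats the non solvable
algebras of dimension eight.

\paragraph{Notations} $(U,\om)$ is a symplectic vector space of dimension $2n$, and $H$ is a plane
with a basis $h_1,h_2$ such that $\det(h_1,h_2)=1$. The ground field is $\R$, or $\C$ when
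indicated. Algebraic groups are complex, and we complexify without comment when we use them.
$\Lm^\bullet_u$ is the left multiplication by $u$ for a product $\bullet$, and $\aff(\C)$ is the
non abelian complex Lie algebra of dimension two. A property holds for \emph{generic} $h\in H$ if
it holds outside countably many lines. Results of \cite{BB} are numbered as in the preprint of
December 2013.

\section{Some definitions}\label{s2}

\begin{itemize}
\item A product on $U$ is \emph{symplectic left symmetric} if $\Lm_u\in\spp(U)$ and
$[\Lm_u,\Lm_v]=\Lm_{uv-vu}$ for all $u,v$. Its commutator is then a Lie bracket.

\item Let $\bullet,\circ$ be two products whose left multiplications lie in $\spp(U)$. Put
$\G=U\otimes H$ and let $\mathrm{End}(U)$ act on the first factor. Define a linear map
$\La:\G\to\spp(U)$ and a bracket by
\begin{equation}\label{bracket}
\La(u\otimes h_1)=\Lm^\bullet_u,\qquad \La(u\otimes h_2)=\Lm^\circ_u,\qquad
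[A,B]=\La(A)B-\La(B)A .
\end{equation}
Put $R(A,B)=[\La(A),\La(B)]-\La([A,B])$ and $\K(u,v)=R(u\otimes h_1,v\otimes h_2)$. We call
$(\bullet,\circ)$ a \emph{compatible pair} if both products are left symmetric and $\K(u,v)w$ is
symmetric in $u,v,w$. Equivalently,
\begin{equation}\label{curv}
R(u\otimes h,v\otimes h')=\det(h,h')\,\K(u,v),\qquad \K(u,v)w\ \text{ symmetric in }u,v,w.
\end{equation}
\end{itemize}

\begin{theo}[{\cite[Proposition 5.2 and Theorem 5.1]{BB}}]\label{thBB}
Two symplectic left symmetric products form a compatible pair if and only if \eqref{bracket} is a
Lie bracket. In that case $\G$ is a hyper-para-K\"ahler Lie algebra. Its metric is
$\om\otimes\det$ up to sign, its Levi-Civita product is $\La(A)B$, and $J,K$ act on the factor
$H$. Every hyper-para-K\"ahler Lie algebra arises from a compatible pair.
\end{theo}

Left symmetry follows from the Jacobi identity, applied to $u\otimes h$, $v\otimes h$,
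$w\otimes h'$. So a compatible pair is just a linear map $\La:\G\to\spp(U)$ for which
\eqref{bracket} is a Lie bracket. We fix one.

\begin{itemize}
\item For $h\ne0$, the subspace $U_h=U\otimes h$ is a subalgebra. It is the Lie algebra of the
symplectic left symmetric product $u\cdot_hv=\La(u\otimes h)v$, and it acts on $\G/U_h\simeq U$ by
the left multiplications of this product. If $h,h'$ are independent, then $\G=U_h\oplus U_{h'}$.

\item Let $\W$ be the three dimensional space of $2$-forms $\om\otimes b$, with $b$ a symmetric
form on $H$. They are $\La$-invariant, hence closed. The space $\W$ is spanned by the forms
\[
\om_h(u\otimes a,v\otimes a')=\om(u,v)\det(h,a)\det(h,a'),\qquad \ker\om_h=U_h .
\]
It contains the symplectic form $\Omega=\langle K\cdot,\cdot\rangle$.

\item Put $\kappa(w)=\om(\K(w,w)w,w)$. This quartic form determines $\K$. The second Bianchi
identity for $u\otimes h$, $v\otimes h$, $w\otimes h'$ says that
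$u\mapsto\La(u\otimes h)\cdot\kappa$ is a totally symmetric $5$-linear form. In other words,
\begin{equation}\label{codazzi}
\text{the $1$-form on $U$ whose value at $w$ is }\ u\mapsto d\kappa_w(u\cdot_hw)\ \text{ is closed.}
\end{equation}

\item Let $\Der$ be the algebra of all $D\in\spp(U)$ which are derivations of both products,
that is, $[D,\La(A)]=\La(DA)$. A derivation of the Lie algebra $\G$ which is skew-symmetric for
all forms in $\W$ belongs to $\Der$. Indeed, it commutes with the operators
$\mathrm{Id}\otimes b^{-1}b'$, which generate $\mathrm{End}(H)$. So it comes from $\spp(U)$ and
preserves the metric, and therefore it preserves the Levi-Civita product.

\item Let $\D\subset\Der$ be an abelian subalgebra, and let $\delta:\G\to\D$ be a linear map
vanishing on $[\G,\G]+\D\G$. The elements $A+\delta(A)$ form a subalgebra of $\D\ltimes\G$, with
bracket
\begin{equation}\label{modif}
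[A,B]'=[A,B]+\delta(A)B-\delta(B)A .
\end{equation}
Hence $\La+\delta$ is a compatible pair, which we call a \emph{modification} of $\La$. It has the
same curvature. The elements of $\D$ are derivations of the new products, and the modification by
$-\delta$ gives back $\La$.

\item Let $(A_i)$ be a basis of $\G$. The \emph{rank} $r$ of $\G$ is the number of distinct
irreducible factors over $\C$ of the polynomial
\[
P(\alpha)=\det\big(\Omega(A_i,A_j)+\alpha([A_i,A_j])\big),\qquad\alpha\in\G^* .
\]
It is additive under direct products.
\end{itemize}

\section{Algebraic hyper-para-K\"ahler Lie algebras}\label{s3}

Let $\widehat\G=\G\oplus\W^*$ be the central extension of $\G$ in which the $\W^*$-component of
the bracket of $A$ and $B$ is $\sigma\mapsto\sigma(A,B)$. For $\sigma\in\W$, let
$\xi_\sigma\in\widehat\G^*$ vanish on $\G$ and be the evaluation at $\sigma$ on $\W^*$. We view
$\G^*$ as the annihilator of $\W^*$. The adjoint action of $\G$ on $\widehat\G$ satisfies
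\begin{equation}\label{coad}
A\cdot\xi_\sigma=-\sigma(A,\cdot)\in\G^* .
\end{equation}
It is therefore faithful, and we regard $\G$ as a subalgebra of $\gl(\widehat\G)$.

Let $\widetilde G$ be the smallest algebraic subgroup of $\mathrm{GL}(\widehat\G\otimes\C)$ whose
Lie algebra contains $\G$. It is connected and defined over $\R$; let $\widetilde\G$ be its real
Lie algebra. The group $\widetilde G$ acts on $\widehat\G$ by automorphisms fixing $\W^*$
pointwise. By a theorem of Chevalley, $[\widetilde\G,\widetilde\G]=[\G,\G]$, see
\cite[\S7]{Bo}. Write
\[
\widetilde G/[\widetilde G,\widetilde G]=T\times V,
\]
with $T$ a torus and $V$ a vector group. By minimality, $\G$ projects onto the Lie algebra of $V$,
and $d\chi(\G)\ne0$ for every nontrivial character $\chi$ of $\widetilde G$. Put
\[
\D=\{D\in\widetilde\G:\ D\cdot\xi_\sigma=0\ \text{ for all }\sigma\in\W\}.
\]

\begin{pr}\label{prhull}
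We have $\widetilde\G=\G\oplus\D$, and $\D$ acts faithfully on $\G$ as an abelian subalgebra of
$\Der$.
\end{pr}

\begin{proof}
If $\chi$ is a nontrivial character, then $d\chi$ vanishes on at most one of the subalgebras
$U_h$, since two of them span $\G$. There are countably many characters. So for generic $h$ we
have $d\chi(U_h)\ne0$ for all nontrivial $\chi$.

Fix such an $h$, and let $\widetilde G_h$ be the identity component of the stabilizer of
$\xi_{\om_h}$. Its Lie algebra contains $U_h$ by \eqref{coad}. Its image in $T\times V$ is the
product of a subtorus and a subspace, and no nontrivial character is trivial on it. So this image
contains $T$, and $\widetilde\G=\G+\mathrm{Lie}\,\widetilde G_h$. Thus, for $D\in\widetilde\G$,
the form $D\cdot\xi_{\om_h}$ lies in $\G\cdot\xi_{\om_h}$ and vanishes on $U_h$. By continuity it
vanishes on $U_h$ for every $h$.

Let $\mathcal E$ be the space of linear maps $\theta:\W\to\G^*$ such that
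$\theta(\om_h)(U_h)=0$ for all $h$. It is the kernel of the multiplication
$U^*\otimes S^2H^*\otimes H^*\to U^*\otimes S^3H^*$, so $\dim\mathcal E=2n(6-4)=4n$. We have just
seen that $D\mapsto(\sigma\mapsto D\cdot\xi_\sigma)$ maps $\widetilde\G$ to $\mathcal E$. Its
kernel is $\D$, and it is injective on $\G$. Hence $\widetilde\G=\G\oplus\D$, and
$[\D,\D]\subset\D\cap[\G,\G]=0$.

An element of $\D$ is a derivation of $\widehat\G$ which vanishes on $\W^*$ and takes its values
in the subspace $\G$. It is thus determined by a derivation of $\G$ which is skew-symmetric for
every $\sigma\in\W$. So it lies in $\Der$.
\end{proof}

\begin{theo}\label{thalg}
Every hyper-para-K\"ahler Lie algebra is a modification of a hyper-para-K\"ahler Lie algebra
which is the Lie algebra of a linear algebraic group defined over $\R$.
\end{theo}

\begin{proof}
The algebra $\D$ is algebraic, being a stabilizer. It maps isomorphically onto the Lie algebra of
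a subgroup $T_0\times V_0$ of $T\times V$. Choose, over $\R$, a complement $V_1$ of $V_0$ and a
subtorus $T_1$ complementary to $T_0$ up to isogeny. Let $G'$ be the inverse image of
$T_1\times V_1$ in $\widetilde G$, and let $\G'$ be its real Lie algebra. Then
$\widetilde\G=\G'\oplus\D$, so $\G'=\{A+\delta(A):A\in\G\}$ for a linear map $\delta:\G\to\D$.
This map vanishes on $[\G,\G]$, which is contained in $\G'$, and
$\D\G\subset[\widetilde\G,\widetilde\G]=[\G,\G]$. So $\G'$ is a modification of $\G$, and $\G$ is
a modification of $\G'$.
\end{proof}

We keep the connected normal subgroup $G'$ from now on. Through $A\mapsto A+\delta(A)$ we regard
the subspaces $U_h$ and the forms $\om_h$ as those of $\G'$. Since $\D$ fixes $\xi_{\om_h}$, the
subalgebra $U_h\subset\G'$ is the Lie algebra of the stabilizer of $\xi_{\om_h}$ in $G'$. We
denote the identity component of this stabilizer by $G'_h$.

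The group $\widetilde G$ acts on the complex affine space $\mathbb A=\xi_\Omega+\G^*$. We regard
$P$ as a function on $\mathbb A$ and put $O=\{P\ne0\}$.

\begin{pr}\label{prrank}
$G'$ acts transitively on $O$ with finite stabilizers, and $r$ is the rank of the group of
characters of $G'$.
\end{pr}

\begin{proof}
$O$ is the set of those $\xi\in\mathbb A$ for which $\G\cdot\xi=\G^*$. It is stable under
$\widetilde G$, which normalizes $\G$. It is connected and it is a union of open orbits, so it is
one orbit of $\widetilde G$. The orbit of $\xi_\Omega$ under $G'$ is open. As $G'$ is normal, all
its orbits in $O$ are open, so there is only one. The stabilizers are finite because
$\dim G'=\dim O$.

The invertible regular functions on $O$, modulo constants, form a free abelian group of rank $r$.
On a connected algebraic group, every invertible regular function is a constant multiple of a
character \cite{Ro}. So this free abelian group is the group of characters of $G'$ which are
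trivial on a finite subgroup.
\end{proof}

\begin{theo}\label{thunim}
The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] $\G$ is unimodular;
\item[$(ii)$] $r=0$;
\item[$(iii)$] $\G$ is a modification of a nilpotent hyper-para-K\"ahler Lie algebra.
\end{enumerate}
In $(iii)$ the derivations may be taken to be semisimple.
\end{theo}

\begin{proof}
For $\gamma\in\widetilde G$ we have $P(\gamma\xi)=\det(\gamma|_\G)^{-2}P(\xi)$, where $\G$ is
viewed as $\widehat\G/\W^*$. If $\G$ is unimodular, the differential of this character vanishes on
$\G$, so the character is trivial. Then $P$ is constant on $O$, and $r=0$.

If $r=0$, then $O=\mathbb A$. A reductive group acting affinely has a fixed point, so $G'$ is
unipotent by Proposition \ref{prrank}. Thus $\G'$ is nilpotent and $T_1$ is trivial. Moreover
$\dim V\le\dim\G/[\G,\G]=\dim\G'/[\G,\G]=\dim V_1$. So $V_0=0$, and $\D$ is the Lie algebra of a
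torus.

Finally, \eqref{modif} does not change the trace of $\ad_A$. Indeed $\delta(A)$ is traceless, and
the map $B\mapsto\delta(B)A$ has square zero. So $(iii)$ implies $(i)$.
\end{proof}

\begin{pr}\label{prtorus}
Let $\s_h$ be the Lie algebra of a maximal torus of $G'_h$. Then $\s_h$ acts faithfully and
diagonalizably on $\G'/U_h$. For generic $h$, the differential of a nontrivial character of $G'$
never vanishes on $\s_h$; in particular $\dim\s_h\ge r$.
\end{pr}

\begin{proof}
Suppose that $A\in\s_h$ acts trivially on $\G'/U_h$. The elements of $U_h$ with zero left
multiplication form an abelian ideal of $U_h$, which contains $A$. So $\ad_A^3=0$ on $\G'$. Since
$[A,\widetilde\G]\subset\G'$, the action of $A$ is nilpotent on $\widetilde\G$, hence on $\G$,
hence on $\widehat\G$. But $A$ is semisimple, so $A=0$.

For generic $h$, no nontrivial character of $G'$ is trivial on $G'_h$, by the counting argument of
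Proposition \ref{prhull}. A character of a connected group is determined by its restriction to a
maximal torus, and the second assertion follows.
\end{proof}

\begin{theo}\label{thbound}
Let $\G$ be a hyper-para-K\"ahler Lie algebra of dimension $4n$ and rank $r$, and let $\ell$ be
the rank of a Levi factor of $\G\otimes\C$. Then $r+\ell\le n$.
\end{theo}

\begin{proof}
Let $\s$ be the Lie algebra of a maximal torus of $G'$. The Levi factors of $\G$ and of $\G'$ are
those of $[\G,\G]$. So $\dim\s=r+\ell$ by Proposition \ref{prrank}.

We claim that $\om_h(\s,\s)=0$ for generic $h$. Conjugation changes a closed form by an exact
one, and exact forms vanish on abelian subalgebras. So for this claim we may replace $\s$ by a
conjugate. We may then assume that $\s_h\subset\s\subset\mathfrak z\oplus\mathfrak l$, where
$\mathfrak z\oplus\mathfrak l$ is the Lie algebra of a maximal reductive subgroup, with center
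$\mathfrak z$ and semisimple part $\mathfrak l$. A closed $2$-form vanishes on
$\mathfrak z\times\mathfrak l$ and is exact on $\mathfrak l$. So the restriction of $\om_h$ to
$\s$ is pulled back from $\mathfrak z$. Now $\s_h$ projects onto $\mathfrak z$ by Proposition
\ref{prtorus}, and $\s_h\subset\ker\om_h$. This proves the claim.

Now fix $\s$. Each intersection $\s\cap U_h$ is the Lie algebra of a subtorus. There are countably
many subtori, and two distinct subalgebras $U_h$ meet in $0$. So $\s\cap U_h=0$ for generic $h$.
Then $\s$ embeds as an isotropic subspace of the symplectic space $(\G'/U_h,\om_h)$, whose
dimension is $2n$.
\end{proof}

\section{Symplectic left symmetric products on $\aff(\C)^n$}\label{s4}

In this section the ground field is $\C$.

\begin{Def}
An \emph{admissible graph} is a set $\Gamma$ of $n$ monomials $m=x_1^{m_1}\cdots x_n^{m_n}$, each
of degree one or two, whose exponent vectors are linearly independent. A vertex
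$i\in\{1,\dots,n\}$ is a \emph{root} if $x_i\in\Gamma$. Two vertices $i,j$, possibly equal, are
\emph{neighbors} if $x_ix_j\in\Gamma$.
\end{Def}

The independence condition means that each connected component is either a tree with one root, or
has no root and exactly one cycle, of odd length. A loop counts as a cycle of length one. Every
variable occurs in some $m\in\Gamma$, so a vertex which is not a root has a neighbor.

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be a symplectic basis of $U$, with $\om(e_i,f_j)=\delta_{ij}$.
Let $x_i,p_i$ be the coordinates along $e_i,f_i$. Put
\[
e=\sum_ie_i,\qquad F=\mathrm{span}(f_1,\dots,f_n),\qquad \p=\{M\in\spp(U):MU\subset F\}.
\]
The elements of $\p$ vanish on $F$. Define $D_i\in\spp(U)$ and $E_i\in\p$ by $D_ie_i=e_i$,
$D_if_i=-f_i$ and $E_ie_i=f_i$, the other basis vectors being sent to $0$. Then
\begin{equation}\label{sumD}
\sum_i[D_i,M]=-2M\qquad(M\in\p).
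\end{equation}
For $m\in\Gamma$ put $v_m=\sum_im_if_i$, and let $M_m\in\p$ be the Hessian of $m$, that is,
$M_me_i=\sum_j(\partial_i\partial_jm)f_j$. The vectors $v_m$ form a basis of $F$. We define a
linear map $\varphi:F\to\p$ and a product $\bullet$ by
\begin{equation}\label{bullet}
\varphi(v_m)=M_m,\qquad \Lm^\bullet_{e_i}=D_i,\qquad \Lm^\bullet_f=\varphi(f)\quad(f\in F).
\end{equation}
We denote this algebra by $U_\Gamma$. The Hessians of distinct quadratic monomials are
independent, so $\varphi(f_i)=0$ if and only if $i$ is a root. Since $M_me=(\deg m-1)v_m$,
\begin{equation}\label{pi}
\pi:F\to F,\quad \pi(f)=\varphi(f)e,\qquad\text{is a projection.}
\end{equation}

\begin{pr}\label{prgraph}
For a symplectic left symmetric product on $U$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] its Lie algebra is isomorphic to $\aff(\C)^n$;
\item[$(ii)$] its Lie algebra has an abelian subalgebra $\T$ which $\Lm$ maps isomorphically onto
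a Cartan subalgebra of $\spp(U)$;
\item[$(iii)$] it is symplectically isomorphic to $U_\Gamma$ for an admissible graph $\Gamma$.
\end{enumerate}
Conversely, every $U_\Gamma$ is symplectic left symmetric, and its basis $(e_i,f_i)$ is determined
by the product and $\om$ up to a permutation of the indices.
\end{pr}

\begin{proof}
We use the standard dictionary, see \cite{V}. The affine maps $w\mapsto uw+u$ form a subalgebra of
$\mathfrak a=\spp(U)\ltimes U$ on which evaluation at the base point $0$ is bijective. Conversely,
take a subalgebra of $\mathfrak a$ and a point at which evaluation is bijective. They define a
symplectic left symmetric product, for which $\Lm_u$ is the linear part of the element with value
$u$. Moving the point in its orbit gives an isomorphic product. We identify $\mathfrak a$ with the
Hamiltonians of degree at most two, modulo constants.

The Hamiltonians $x_ip_i$ and $m\in\Gamma$ span a subalgebra. With base point $e$ it gives
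\eqref{bullet}. So $U_\Gamma$ is symplectic left symmetric, with brackets
\begin{equation}\label{lie}
[e_i,e_j]=0,\qquad[e_i,v_m]=-m_iv_m,\qquad[v_m,v_{m'}]=0 .
\end{equation}
The exponent vectors are independent, so $(iii)$ implies $(i)$.

Assume $(i)$, and let $\T$ be a Cartan subalgebra of $\aff(\C)^n$. Its weights under $\Lm$ can be
written $\pm\ep_1,\dots,\pm\ep_n$. The $n$ independent roots of $\aff(\C)^n$ are weights of $\T$
in $\mathfrak a$, so they are combinations of the $\ep_i$. Hence the $\ep_i$ are independent, the
$2n$ weights are distinct, and $(ii)$ holds.

Assume $(ii)$. Some element of $\T$ has an invertible linear part, and its unique zero is a common
zero of $\T$. Take this point as origin, and choose symplectic coordinates in which $\T$ is spanned
by the $x_ip_i$. The other monomials of degree one or two have distinct nonzero weights. So our
subalgebra is spanned by $\T$ and a set $\Gamma$ of $n$ such monomials. These $2n$ Hamiltonians
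have independent differentials at the base point, so their exponent vectors in $\mathbb Z^{2n}$
are independent. Therefore the weights of the elements of $\Gamma$ are independent.

The sum of two of these weights is then not a weight of the subalgebra, so the elements of $\Gamma$
Poisson commute. If $x_i$ divided $m\in\Gamma$ and $p_i$ divided $m'\in\Gamma$, the monomial
$mm'/(x_ip_i)$ would occur in $\{m,m'\}$ with a nonzero coefficient. So, after replacing some
pairs $(x_i,p_i)$ by $(p_i,-x_i)$, the elements of $\Gamma$ involve only the $x_i$. Thus $\Gamma$
is an admissible graph. The Jacobian of the $2n$ Hamiltonians is divisible by $x_1\cdots x_n$, so
all the $x_i$ are nonzero at the base point. The flows of $\T$ move this point into $e+F$, and the
flows of $\Gamma$ then move it to $e$. This proves $(iii)$.

It remains to recover the basis. The space $F$ is the derived Lie algebra, and $U_\Gamma/F$ is the
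associative algebra $\C^n$, whose unit is the class of $e$. For $f\in F$ we have
$(e+f)\bullet(e+f)=e-f+\pi(f)$. By \eqref{pi}, $e$ is the only idempotent above the unit. The
$e_i$ are the primitive idempotents of the subalgebra $\ker(\Lm^\bullet_e-\mathrm{Id})$, and the
$f_i$ form the dual basis of $F$.
\end{proof}

By \eqref{lie} the basis determines $\Gamma$. Also, the group of symplectic automorphisms of
$U_\Gamma$ is finite, so $U_\Gamma$ has no nonzero derivation in $\spp(U)$.

\section{Hyper-para-K\"ahler Lie algebras of maximal rank}\label{s5}

We say that $s\in\C^n$ is \emph{adapted} to $\Gamma$ if, for each vertex $j$ which is not a root,
$s_i$ has the same value for all neighbors $i$ of $j$. We call this value $s'_j$, and we put
$s'_j=0$ if $j$ is a root.

\begin{theo}\label{thpairs}
Let $\bullet$ be the product of $U_\Gamma$. Then $(\bullet,\circ)$ is a compatible pair if and
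only if
\begin{equation}\label{circ}
\Lm^\circ_{e_i}=s_iD_i+k_i\big(\varphi(f_i)+2E_i\big),\qquad \Lm^\circ_{f_i}=s'_i\,\varphi(f_i),
\end{equation}
where $s$ is adapted to $\Gamma$ and $k\in\C^n$ is arbitrary. The curvature is given by
\begin{equation}\label{K}
\K(u,v)=-6\sum_ik_i\,x_i(u)x_i(v)E_i .
\end{equation}
\end{theo}

\begin{proof}
In the first four steps, $(\bullet,\circ)$ is a compatible pair with Lie algebra $\G$.

\emph{Step 1: the weights of $\G$.} Let $\T$ be spanned by the $e_i\otimes h_1$, with dual basis
$\ep_i$, and let $\G_\mu$ be the generalized weight spaces of $\T$. By \eqref{lie}, the nonzero
weights on $U_{h_1}$ are the $-\sum_im_i\ep_i$, $m\in\Gamma$. The weights on $\G/U_{h_1}$ are the
$\pm\ep_i$. So $\G_0=\T$ and $\dim\G_{\ep_i}=1$. The sum of the coordinates of a nonzero weight is
$1$, $-1$ or $-2$. It follows that $\ep_i$ is not a sum of two nonzero weights, that
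$\ep_j\pm\ep_i$ is not a weight for $j\ne i$, and that the only pairs of opposite nonzero weights
are $\pm\ep_i$.

Let $A=[Y,Z]\in\T$, with $Y\in\G_{\ep_i}$ and $Z\in\G_{-\ep_i}$. For $j\ne i$, both $Y$ and $Z$
commute with $\G_{\ep_j}$, so $\ep_j(A)=0$. Then
$0=\mathrm{tr}\,\ad_A=-(\sum_mm_i)\ep_i(A)$, so $A=0$. Hence $\bigoplus_{\mu\ne0}\G_\mu$ is an
ideal which contains $[\G,\G]$.

\emph{Step 2: the product $\circ$ modulo $F$.} Let $\chi_i\in\G^*$ extend $\ep_i$ and vanish on
this ideal. Then $\chi_i(u\otimes h_1)=x_i(u)$, and we put $z_i(u)=\chi_i(u\otimes h_2)$. Define
$\psi_i\in\G^*$ by $\psi_i(u\otimes h_1)=0$ and $\psi_i(u\otimes h_2)=x_i(u)$. It vanishes on every
$\G_\mu$ except $\G_{\ep_i}$. By Step 1,
\[
\chi_i([A,B])=0,\qquad\psi_i([A,B])=\chi_i(A)\psi_i(B)-\chi_i(B)\psi_i(A).
\]
The first identity, for $u\otimes h_1$ and $v\otimes h_2$, gives $x_i(v\circ u)=z_i(u\bullet v)$.
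The second, for $u\otimes h_2$ and $v\otimes h_2$, then gives
\[
z_i(v\bullet u-u\bullet v)=z_i(u)x_i(v)-z_i(v)x_i(u).
\]
For $(u,v)=(e,v_m)$ this reads $(1+\deg m)z_i(v_m)=0$. For $(u,v)=(e_j,e_i)$ with $j\ne i$ it
reads $z_i(e_j)=0$. So $z_i=s_ix_i$ for a scalar $s_i$, and $x_i(v\circ u)=s_ix_i(u)x_i(v)$.

Thus $\La(A)-\sum_i\chi_i(A)D_i\in\p$ for all $A$. The forms $\chi_i$ vanish on $[\G,\G]$, so $R$
takes its values in $\p$. By \eqref{curv}, $\K(F,U)=0$. Hence $R(F\otimes H,\G)=0$, and $\kappa$
depends only on $x_1,\dots,x_n$. Put
\[
Y_i=e_i\otimes(h_2-s_ih_1),\qquad\Psi_i=\La(Y_i)\in\p,\qquad
\varphi'(f)=\Lm^\circ_f\in\p\quad(f\in F).
\]
From \eqref{bracket} and the definition of $R$ we get
\begin{align}
R(Y_i,v_m\otimes h_1)&=(\varphi'-s_i\varphi)(M_me_i),\label{R1}\\
R(e_a\otimes h_1,f_j\otimes h_2)&=[D_a,\varphi'(f_j)]+\delta_{aj}\varphi'(f_j)
+\varphi(\varphi'(f_j)e_a),\label{R2}\\
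R(e_a\otimes h_1,Y_i)&=[D_a,\Psi_i]-\delta_{ai}\Psi_i+\varphi(\Psi_ie_a),\label{R3}\\
R(Y_a,Y_i)&=(\varphi'-s_a\varphi)(\Psi_ie_a)-(\varphi'-s_i\varphi)(\Psi_ae_i).\label{R4}
\end{align}

\emph{Step 3: the map $\varphi'$.} The vanishing of \eqref{R1} says that
$\varphi'(f_j)=s_i\varphi(f_j)$ whenever $i$ and $j$ are neighbors. So $s$ is adapted, and
$\varphi'(f_j)=s'_j\varphi(f_j)$ whenever $j$ has a neighbor.

Suppose that $j$ has no neighbor, so that it is a root, and put $M=\varphi'(f_j)$. The expression
\eqref{R2} vanishes. Summing it over $a$ and using \eqref{sumD}, we get $M=\varphi(Me)$. So $M$ is
a combination of the $M_m$. No quadratic $m\in\Gamma$ involves $x_j$, so $Me_j=0$ and
$[D_j,M]=0$. Now \eqref{R2} with $a=j$ gives $M=0$, as required.

\emph{Step 4: the maps $\Psi_i$.} By \eqref{codazzi} with $h=h_1$, the form
$\sum_ax_a(\partial_a\kappa)\,dx_a$ is closed. Hence $(x_a-x_b)\partial_a\partial_b\kappa=0$, and
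$\kappa$ is a combination of the $x_i^4$. So \eqref{K} holds for some $k\in\C^n$, and \eqref{R3}
becomes
\begin{equation}\label{Psi}
[D_a,\Psi_i]-\delta_{ai}\Psi_i+\varphi(\Psi_ie_a)=-6\delta_{ai}k_iE_i\qquad(1\le a\le n).
\end{equation}
For $\Psi_i=2E_i$ the left side is $\delta_{ai}(2\varphi(f_i)-6E_i)$. The left symmetry of
$\bullet$ gives
\[
[D_a,\varphi(f_i)]=-\delta_{ai}\varphi(f_i)-\varphi(\varphi(f_i)e_a),
\]
so for $\Psi_i=\varphi(f_i)$ the left side is $-2\delta_{ai}\varphi(f_i)$. Hence
$\Psi_i=k_i(\varphi(f_i)+2E_i)$ solves \eqref{Psi}.

Let $\Psi$ be the difference of two solutions in $\p$. Summing over $a$ gives
$3\Psi=\varphi(\Psi e)$. Evaluating at $e$ gives $3\Psi e=\pi(\Psi e)$. By \eqref{pi} we get
$\Psi e=0$, and then $\Psi=0$. This proves \eqref{circ}.

\emph{Step 5: the converse.} Define $\circ$ by \eqref{circ}. We check \eqref{curv}, with $\K$
given by \eqref{K}. The space $\G$ is spanned by $U_{h_1}$, the $Y_i$ and the vectors
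$Z_j=f_j\otimes(h_2-s'_jh_1)$. We have $R(U_{h_1},U_{h_1})=0$ because $\bullet$ is left
symmetric. We have $R(Z_j,\G)=0$ because $\La(Z_j)=0$ and $\La(\G)Z_j\subset\C Z_j$. Formulas
\eqref{R1}--\eqref{R4} are still valid. The expression \eqref{R1} vanishes because $s$ is adapted,
and \eqref{R3} has the value required by \eqref{K}, by Step 4. Finally, for $a\ne i$, the vector
$\Psi_ie_a=k_i\varphi(f_i)e_a$ is a combination of the $M_me_a$. So the vanishing of \eqref{R4}
follows from that of \eqref{R1}.
\end{proof}

We return to real algebras. A \emph{weighted graph} is a quadruple $(\Gamma,\tau,s,k)$, where
$\Gamma$ is admissible, $\tau$ is a permutation of the vertices which preserves $\Gamma$ and
satisfies $\tau^2=\mathrm{Id}$, the vector $s$ is adapted, and
\[
s_{\tau(i)}=\overline{s_i},\qquad k_{\tau(i)}=\overline{k_i}.
\]
The antilinear involution $e_i\mapsto e_{\tau(i)}$, $f_i\mapsto f_{\tau(i)}$ preserves the
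products \eqref{bullet} and \eqref{circ}. Its fixed space carries a real compatible pair, whose
Lie algebra we denote by $\G(\Gamma,\tau,s,k)$.

\begin{theo}\label{thmax}
For a hyper-para-K\"ahler Lie algebra $\G$ of dimension $4n$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\G$ has rank $n$;
\item[$(ii)$] $U_h\otimes\C\simeq\aff(\C)^n$ for some real $h\ne0$;
\item[$(iii)$] after a change of the basis $h_1,h_2$ by an element of $\mathrm{SL}(2,\R)$, $\G$ is
isomorphic to $\G(\Gamma,\tau,s,k)$ for a weighted graph on $n$ vertices.
\end{enumerate}
Two algebras $\G(\Gamma,\tau,s,k)$ are isomorphic, as hyper-para-K\"ahler Lie algebras, if and
only if their weighted graphs differ by a permutation of the vertices.
\end{theo}

The change of basis in $(iii)$ keeps the bracket and the metric, and conjugates $J$ and $K$.

\begin{proof}
Assume $(i)$. For generic real $h$, Proposition \ref{prtorus} shows that the product $\cdot_h$ of
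$\G'$ satisfies condition $(ii)$ of Proposition \ref{prgraph} over $\C$. This product has no
nonzero derivation in $\spp(U)$. So $\D=0$, $\G=\G'$, and $(ii)$ holds.

Assume $(ii)$, and take $h_1=h$. By Proposition \ref{prgraph} and Theorem \ref{thpairs}, the
complexified pair is given by \eqref{bullet} and \eqref{circ}. The basis $(e_i,f_i)$ is canonical
up to a permutation, so complex conjugation permutes it. This defines $\tau$ and proves $(iii)$.
An isomorphism of hyper-para-K\"ahler Lie algebras is induced by a symplectic isomorphism of the
two pairs. It also permutes the canonical bases, which proves the last assertion.

Assume $(iii)$. Then $\D=0$ again, so $\G$ is the Lie algebra of $G'$. By Step 2 above,
$\ker\chi_i$ and $\ker\chi_i\cap\ker\psi_i$ are ideals, and $\G$ acts on their one dimensional
quotient by $\chi_i$. So the $n$ independent forms $\chi_i$ are differentials of characters of
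$G'$. Proposition \ref{prrank} and Theorem \ref{thbound} give $r=n$.
\end{proof}

\begin{co}
The metric of $\G(\Gamma,\tau,s,k)$ is flat if and only if $k=0$. Up to local isometry it does
not depend on $\Gamma$. In particular, it is locally a product of real and of complex
hyper-para-K\"ahler Lie groups of dimension four.
\end{co}

\begin{proof}
The first assertion is \eqref{K}. We have $\La(A)\cdot x_i=-\chi_i(A)x_i$, where
$\chi_i=x_i\otimes(h_1^*+s_ih_2^*)$. So the metric, the curvature and all its covariant
derivatives at the identity depend only on $(\tau,s,k)$. These data determine an analytic metric
up to local isometry. We may therefore replace $\Gamma$ by $\{x_1,\dots,x_n\}$, which gives a
direct product over the orbits of $\tau$.
\end{proof}

\begin{exem}
For $n=1$ there are two graphs. Both have $e\bullet e=e$, $e\bullet f=-f$ and $f\bullet f=0$. The
loop $\{x^2\}$ has $f\bullet e=f$, and it gives the pairs of \cite[Theorem 8.1]{BB}. The root
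$\{x\}$ has $f\bullet e=0$. This second product is absent from \cite[Proposition 8.3]{BB}, but its
Lie algebra $\G$ is in the list of \cite{A}.

For $n=2$ there are five graphs up to permutation:
\[
\{x_1,x_2\},\quad\{x_1,x_2^2\},\quad\{x_1^2,x_2^2\},\quad\{x_1,x_1x_2\},\quad\{x_1^2,x_1x_2\}.
\]
Only the last one restricts $s$, by $s_1=s_2$. Only the first and the third admit
$\tau\ne\mathrm{Id}$.
\end{exem}

\section{Eight dimensional non solvable hyper-para-K\"ahler Lie algebras}\label{s6}

Let $X=H^*$, and let $U=X\oplus X^*$ with its canonical symplectic form. Put
\begin{equation}\label{gl2}
(u+\alpha)\cdot_h(v+\beta)=h(v)\,u-\beta(u)\,h\qquad(u,v\in X,\ \alpha,\beta\in X^*).
\end{equation}
Here $X\otimes H=\mathrm{End}(X)$. We have $\La(A)=A\oplus(-A^t)$ for $A\in\mathrm{End}(X)$, and
$\La$ vanishes on $X^*\otimes H$. So \eqref{bracket} is the bracket of a semidirect product
$\gl(2,\R)\ltimes\mathrm{M}_2(\R)$, and \eqref{gl2} is a compatible pair with zero curvature. It is
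the cotangent extension of the standard complex product structure on $\gl(2,\R)$, see \cite{AS}.

\begin{theo}\label{theight}
Every non solvable hyper-para-K\"ahler Lie algebra of dimension eight is isomorphic to the one
given by \eqref{gl2}.
\end{theo}

\begin{proof}
We first treat the algebraic modification $\G'$. It is not solvable, so Theorems \ref{thunim} and
\ref{thbound} give $r=\ell=1$. Let $\N$ be the Lie algebra of the unipotent radical of $G'$. Then
$\B=\G'/\N$ is a real form of $\gl(2,\C)$, and $\dim\N=4$. Note that $\gl(2,\C)$ has no
symplectic form, because its center lies in the kernel of every closed $2$-form. It is the only
non solvable complex Lie algebra of dimension four, so every $U_h$ is solvable.

\emph{A Lagrangian ideal.} The group $G'_h$ has no torus of dimension two. Otherwise Propositions
\ref{prtorus} and \ref{prgraph} would make Theorem \ref{thpairs} applicable. But the algebras of
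that theorem are solvable, since $F\otimes H$ is an abelian ideal with quotient $\aff(\C)^n$.
Hence the image $\B_h$ of $U_h$ in $\B$ is a solvable algebraic subalgebra whose maximal tori have
dimension at most one, and $\dim\B_h\le2$. Two of the $\B_h$ span $\B$, so $\dim\B_h=2$.

Therefore $\N\cap U_h=F_h\otimes h$ with $\dim F_h=2$. The space
$\N=F_{h_1}\otimes h_1\oplus F_{h_2}\otimes h_2$ contains $F_{h_1+h_2}\otimes(h_1+h_2)$. So
$\N=F\otimes H$ for a single plane $F$, which is a two-sided ideal for both products by
\eqref{bracket}. If $F$ were nondegenerate, $F^\perp\otimes H$ would be a symplectic subalgebra
isomorphic to $\B$. So $F$ is Lagrangian. Put $X=U/F$, so that $\B=X\otimes H$ and
$\B_h=X\otimes h$.

\emph{The quotient.} The projections of two distinct $\B_h$ span the simple factor of $\B$. So,
with at most one exception, they are distinct subalgebras of dimension two, and
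$\B=\mathfrak{sl}(2,\R)\oplus\R z$. For the other $h$,
\[
\B_h=\{Y+c_h\lambda_h(Y)z\},
\]
where $Y$ runs over the stabilizer in $\mathfrak{sl}(2,\R)$ of a line $l_h\subset\R^2$, and
$\lambda_h(Y)$ is its eigenvalue on $l_h$. Since $\B_h$ is algebraic, $c_h$ takes countably many
values. Choose three directions $h$ with the same value $c$. Then $c\ne0$, because the three
subalgebras meet pairwise in $0$.

Identify $\B$ with $\gl(2,\R)$ by $cz=-\mathrm{Id}$. The three subalgebras become the annihilators
$\R^2\otimes l_h^\perp$ of three lines. Three such pairwise complementary subspaces determine the
tensor decomposition. So we may identify $H$ with $X^*$ in such a way that $\B=\mathrm{End}(X)$
has the commutator bracket. The products on $X$ are determined by the brackets
$[u\otimes h_1,v\otimes h_2]$. Hence $A\in\B$ acts on $X$ as itself, that is,
$u\cdot_hv=h(v)u$ on $X$.

\emph{The extension.} The quotient has zero curvature. So $R$ takes its values in
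$\p=\{M\in\spp(U):MU\subset F\}$, and $\kappa$ is a quartic form on $X$. By \eqref{codazzi}, the
form $h\,d\kappa$ is closed for every $h\in X^*$. So $\kappa=0$, and $\La$ is a homomorphism of
Lie algebras.

The subspace $\La(\N)$ of $\p\simeq S^2F$ is stable under $\gl(F)$, so its dimension is $0$ or
$3$. The subspace $\N\cap\ker\La$ of $F\otimes H$ is also stable under $\gl(F)$, so its dimension
is even. Hence $\La(\N)=0$, and $\La$ is a representation of $\B$ on $U$. The operator
$\La(\mathrm{Id})$ is $-1$ on $F$ and induces $1$ on $X$. Its eigenspace for the eigenvalue $1$ is
an invariant Lagrangian complement of $F$. This gives \eqref{gl2}.

Finally, let $D\in\Der$ for the pair \eqref{gl2}. It preserves $F$, which is the common left
annihilator. On $X$ the identity $[D,\La(A)]=\La(DA)$ reads $AD=0$ for all
$A\in\mathrm{End}(X)$. So $D\in\p$. Then $D$ commutes with $\La(\mathrm{Id})$, which forces $D=0$.
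Thus $\D=0$ and $\G=\G'$.
\end{proof}

\begin{remark}
Products of algebras of maximal rank with abelian ones realize every rank from $0$ to $n$. The
product of $\ell$ copies of \eqref{gl2} with an algebra of maximal rank satisfies $r+\ell=n$, so
Theorem \ref{thbound} is sharp for every $\ell\le n/2$. Theorems \ref{thmax} and \ref{theight}
give all cases of equality when $\ell=0$ or $n\le2$. We have not determined the others.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} A. Andrada, Hypersymplectic four-dimensional Lie algebras, arXiv:math/0310462.

\bibitem{AD} A. Andrada, I. Dotti, Double products and hypersymplectic structures on $\R^{4n}$,
Comm. Math. Phys. 262 (2006) 1--16.

\bibitem{AS} A. Andrada, S. Salamon, Complex product structures on Lie algebras, Forum Math. 17
(2005) 261--295.

\bibitem{Au} L. Auslander, Simply transitive groups of affine motions, Amer. J. Math. 99 (1977)
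809--826.

\bibitem{AW} R. Azencott, E. N. Wilson, Homogeneous manifolds with negative curvature II, Mem.
Amer. Math. Soc. 178 (1976).

\bibitem{BS} I. Bajo, E. Sanmart\'in, Hyper-para-K\"ahler Lie algebras with abelian complex
structures and their classification up to dimension 8, Ann. Global Anal. Geom. 53 (2018) 543--559.

\bibitem{BGL} G. Bazzoni, A. Gil-Garc\'ia, A. Latorre, Symmetric and skew-symmetric complex
structures, arXiv:2101.11953.

\bibitem{BB} S. Benayadi, M. Boucetta, On para-K\"ahler and hyper-para-K\"ahler Lie algebras,
arXiv:1312.2078.

\bibitem{Bo} A. Borel, Linear Algebraic Groups, second edition, Springer, 1991.

\bibitem{CG} D. Conti, A. Gil-Garc\'ia, Pseudo-K\"ahler and hypersymplectic structures on
semidirect products, arXiv:2310.20660.

\bibitem{He} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, Ann. Inst. Fourier
29 (1979) 17--35.

\bibitem{Hi} N. Hitchin, Hypersymplectic quotients, Acta Acad. Sci. Tauriensis 124, suppl. (1990)
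169--180.

\bibitem{NB} X. Ni, C. Bai, Special symplectic Lie groups and hypersymplectic Lie groups,
arXiv:1010.3160.

\bibitem{O} A. I. Ooms, On Frobenius Lie algebras, Comm. Algebra 8 (1980) 13--52.

\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, Proc. Amer. Math. Soc. 12 (1961) 984--988.

\bibitem{V} F. Valencia, Flat affine symplectic Lie groups, J. Lie Theory 31 (2021),
arXiv:1902.01833.

\end{thebibliography}

\end{document}
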